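\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\KD}{\mathrm{KD}}
\newcommand{\kd}{\mathrm{key}}
\newcommand{\Row}{\mathrm{Row}}
\newcommand{\drop}{\mathbf{drop}}
\newcommand{\key}{\kappa}
\newcommand{\atom}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\thread}{\boldsymbol{\theta}}
\newcommand{\pibar}{\overline{\pi}}

\begin{document}

\title[A short proof of the key Pieri rule]{A short proof of the Pieri rule \\ for Demazure characters}
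\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 05E05; Secondary 05E10, 14N15}

\keywords{Demazure characters, key polynomials, Demazure atoms, Pieri rule}

\begin{abstract}
  Assaf and Quijada proved a nonsymmetric Pieri rule for key polynomials, the Demazure characters of the general linear group, by means of insertion and stratification of Kohnert diagrams. We give a short, elementary proof. The product of a key polynomial with $h_m(x_1,\ldots,x_k)$ is a multiplicity-free sum of Demazure atoms, indexed by the solutions of one family of inequalities, and we verify this by an induction with three cases. From it we deduce their cancellation-free, multiplicity-free key expansion for $m=1$ and their bijection theorem for every $m$.
\end{abstract}

\maketitle
\tableofcontents

%
\section{Introduction}
%
\label{sec:introduction}

Multiplying a Schur polynomial by a complete homogeneous symmetric polynomial $h_m$ amounts to adding $m$ cells to a Young diagram, at most one to each column. This is Pieri's rule. It decomposes the tensor product of an irreducible representation of the general linear group with a symmetric power, and it computes intersections with special Schubert varieties in a Grassmannian.

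The characters of Demazure modules \cite{Dem74} for the general linear group, known as \emph{key polynomials}, extend the Schur polynomials to a basis $\{\key_{\ba}\}$ of the whole polynomial ring. The keys with one nonzero part are the polynomials $h_m(x_1,\ldots,x_k)$, and Assaf and Quijada \cite{AQ19} found the rule for multiplying by them. Their main theorem expands $\key_{\ba}\cdot(x_1+\cdots+x_k)$ into distinct keys with coefficients $\pm1$. They obtain it from the existence of a bijection onto a union of sets of Kohnert diagrams, which they then extend to all $m$. The argument requires two insertion algorithms, a close study of rectification and threads, and a family of injective stratum maps.

We reprove their signed formula \cite[Theorem~3.3.6]{AQ19} in Theorem~\ref{thm:signed}, and their two bijection theorems \cite[Theorems~3.1.4 and 6.1.5]{AQ19} in Theorem~\ref{thm:bijection}. All three follow from Theorem~\ref{thm:atom}, which says that each \emph{Demazure atom} occurs in $\key_{\ba}\cdot h_m(x_1,\ldots,x_k)$ with coefficient $0$ or $1$, and decides which by a small change to the tableau criterion for Bruhat order.

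Our proof of Theorem~\ref{thm:atom}, given in Section~\ref{sec:induction}, handles all $m$ at once. Every Demazure operator but the $k$th commutes with multiplication by $h_m(x_1,\ldots,x_k)$, so we may sort the first $k$ parts of a composition and, separately, the remaining parts. After sorting, we can either delete the last variable or replace $k$ by $k+1$. The only results we take from the literature are the operator description of key polynomials and Kohnert's rule for computing them. The bijections are obtained by counting, as they are for general $k$ in \cite{AQ19}; we do not construct an insertion algorithm.

Two other approaches are close to ours in scope. Assaf \cite{Ass21} uses insertion on labeled Kohnert diagrams to expand $\key_{\ba}\cdot s_{\nu}(x_1,\ldots,x_k)$ for any partition $\nu$, nonnegatively, into sums of atoms over order ideals. Thus the idea of passing to atoms and order ideals appears there, in greater generality; our contribution is the direct induction that is available when $\nu$ is a single row. Halverson and Ram \cite{HR22} reprove the case $m=1$, in a different formulation, by expanding multiplication by a variable in Cherednik's intertwiners, evaluating on nonsymmetric Macdonald polynomials, and specializing the two parameters. Our argument needs neither insertion nor Macdonald theory.

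Among earlier results, Haglund, Luoto, Mason and van Willigenburg \cite{HLMvW11} treat Schur factors in the full set of variables, and the case $m=1$ of \cite{AQ19} is published in \cite{AQ23}. Commuting a variable past Demazure operators, as we do in Section~\ref{sec:induction-fewer}, is a standard device. It is used by Blasiak, Morse and Pun \cite[Lemma~5.9]{BMP20}, who point to similar computations of Lascoux toward a Monk rule for keys. Atom positivity does not extend to arbitrary products of keys, as Hodges \cite{Hod26} has recently shown.

%
\section{Key background}
%
\label{sec:background}

The material in this section is classical. In Section~\ref{sec:background-keys}, we recall the two descriptions of key polynomials that we use. In Section~\ref{sec:background-order}, we express the left swap order by inequalities, and in Section~\ref{sec:background-atoms}, we use this order to define atoms.

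\subsection{Key polynomials}
\label{sec:background-keys}

A \emph{weak composition} is a sequence $\ba=(a_1,\ldots,a_n)$ of nonnegative integers. We write $\be_j$ for the $j$th unit vector and $\widehat{\ba}$ for $(a_1,\ldots,a_{n-1})$. When an index $i<n$ is understood, $\ba^+$ and $\ba^-$ denote $\ba$ with its parts in positions $i,i+1$ put in weakly increasing and weakly decreasing order, respectively. We set $\chi(P)=1$ if the statement $P$ holds and $\chi(P)=0$ otherwise.

Let $s_i$ exchange $x_i$ and $x_{i+1}$. The \emph{Demazure operators}
\[ \pi_i f = \frac{x_i f - x_{i+1}\, s_i f}{x_i-x_{i+1}}, \qquad \pibar_i = \pi_i-1, \]
preserve degree, and so act on power series in $x_1,\ldots,x_n$. They commute with multiplication by any series symmetric in $x_i,x_{i+1}$, and direct computation gives
\begin{equation}
  x_{i+1}\,\pi_i f = \pibar_i(x_i f), \qquad
  \pi_i\Big(\frac{1}{1-x_i}\Big) = \frac{1}{(1-x_i)(1-x_{i+1})}.
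  \label{e:operators}
\end{equation}

\begin{definition}[\cite{Dem74,RS95}]
  The \emph{key polynomials} are the unique polynomials such that $\key_{\ba}=x^{\ba}$ for $\ba$ weakly decreasing and $\pi_i\key_{\ba}=\key_{\ba^+}$ for all $\ba$ and $i$.
  \label{def:key}
\end{definition}

A \emph{diagram} $T$ is a finite set of cells $(c,r)$, with column $c\geq1$ and row $r\geq 1$, rows being numbered upward. Its weight is $x^T=\prod_{(c,r)\in T}x_r$. The \emph{key diagram} $\kd_{\ba}$ consists of the cells $(c,r)$ with $c\leq a_r$. In a \emph{Kohnert move}, the last cell of some row falls to the highest empty position beneath it in its column. Let $\KD(\ba)$ be the set of diagrams reachable from $\kd_{\ba}$ by such moves.

\begin{theorem}[\cite{Koh91}]
  For every $\ba$, we have $\key_{\ba}=\sum_{T\in\KD(\ba)}x^T$.
  \label{thm:kohnert}
\end{theorem}

Hence $\key_{\ba}$ is $x^{\ba}$ plus lexicographically larger monomials of the same degree, and the keys form a basis of $\mathbb{Z}[x_1,\ldots,x_n]$. Note that $\key_{m\be_k}=h_m(x_1,\ldots,x_k)$.

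\subsection{Left swap order}
\label{sec:background-order}

Following \cite{AS18}, exchanging parts $a_i<a_j$ with $i<j$ is called a \emph{left swap}, and $\bb\preceq\ba$ means that $\bb$ is reached from $\ba$ by zero or more left swaps. For $1\leq r\leq n+1$, set
\[ N_{c,r}(\ba)=\#\{\, i\geq r \mid a_i\geq c \,\}. \]
For $c\geq1$ this counts the cells of $\kd_{\ba}$ in column $c$ on or above row $r$; these counts also appear in \cite[Section~6.2]{AQ19}. The next lemma is the tableau criterion for Bruhat order (compare \cite[Theorem~2.1.5]{BB05}), with repeated parts allowed.

\begin{lemma}
  We have $\bb\preceq\ba$ if and only if $N_{c,r}(\bb)\leq N_{c,r}(\ba)$ for all $c$ and $r$, with equality when $r=1$.
  \label{lem:criterion}
\end{lemma}

\begin{proof}
  The left swap at $i<j$ lowers $N_{c,r}(\ba)$ by one for $a_i<c\leq a_j$ and $i<r\leq j$, and changes no other count. This proves necessity.

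  Conversely, let $\bb\neq\ba$ satisfy the conditions, and let $j$ be the last position where they differ. Then $b_j<a_j$, and since $\bb$ rearranges $\ba$, there is a largest $i<j$ with $b_j\leq a_i<a_j$. Take $a_i<c\leq a_j$ and $i<r\leq j$. None of $a_r,\ldots,a_j$ lies in $[b_j,c)$, while $b_j$ does. Therefore $N_{b_j,r}(\bb)-N_{c,r}(\bb)>N_{b_j,r}(\ba)-N_{c,r}(\ba)$, which forces $N_{c,r}(\bb)<N_{c,r}(\ba)$. So the conditions persist after the left swap of $\ba$ at $i<j$, and we conclude by induction.
\end{proof}

\subsection{Demazure atoms}
\label{sec:background-atoms}

Atoms were introduced by Lascoux and Sch\"utzenberger \cite{LS90}. We take their decomposition of a key as the definition.

\begin{definition}
  The \emph{Demazure atoms} $\atom_{\bd}$ are determined by $\key_{\ba}=\sum_{\bd\preceq\ba}\atom_{\bd}$.
  \label{def:atom}
\end{definition}

The atoms are a homogeneous basis. For a power series $f$, we write $\langle f,\bd\rangle$ for the coefficient of $\atom_{\bd}$ in $f$, so that $\langle\key_{\ba},\bd\rangle=\chi(\bd\preceq\ba)$.

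\begin{lemma}
  Let $n>1$.
  \begin{enumerate}
  \item If $d_n$ is a smallest part of $\bd$, then $\atom_{\bd}=x_n^{d_n}\atom_{\widehat{\bd}}$.
  \item Suppose $f$ is $x_n^q\,g(x_1,\ldots,x_{n-1})$ plus terms of lower degree in $x_n$. If $d_n\geq q$, then $\langle f,\bd\rangle=\chi(d_n=q)\,\langle g,\widehat{\bd}\rangle$.
  \end{enumerate}
  \label{lem:last}
\end{lemma}

\begin{proof}
  Separating the diagrams in which no cell has left row $n$, we see that $\key_{\ba}$ is $x_n^{a_n}\key_{\widehat{\ba}}$ plus terms of lower degree in $x_n$. The latter are absent if $a_n$ is a smallest part, as the first $a_n$ columns are then full. Now each $\bd\preceq\ba$ has $d_n\leq a_n$, and those with $d_n=a_n$ correspond to the $\widehat{\bd}\preceq\widehat{\ba}$. By induction along $\preceq$, both statements about $\key_{\ba}$ hold for $\atom_{\ba}$ as well. This gives (1). It also shows that if $q'$ is the largest last part among the atoms in a homogeneous polynomial, then that polynomial has degree exactly $q'$ in $x_n$. So no atom in $f$ has last part exceeding $q$, and comparing coefficients of $x_n^q$ gives (2).
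\end{proof}

%
\section{Key expansions}
%
\label{sec:expansions}

In Section~\ref{sec:expansions-main}, we state the atom expansion, whose proof occupies Section~\ref{sec:induction}. In Section~\ref{sec:expansions-addable}, we recall the compositions that index the formula of Assaf and Quijada, and in Section~\ref{sec:expansions-signs}, we derive their formula. Throughout, $1\leq k\leq n$.

\subsection{Main result}
\label{sec:expansions-main}

We relax the inequalities of Lemma~\ref{lem:criterion} to make room for one new cell, on or below row $k$, in each of a prescribed set of columns.

\begin{definition}
  For a finite set $S$ of positive integers, let $\I_k(\ba,S)$ be the set of weak compositions $\bd$ of length $n$ such that
  \begin{equation}
    N_{c,r}(\bd)\leq N_{c,r}(\ba)+\chi(c\in S\text{ and }r\leq k)
    \label{e:ideal}
  \end{equation}
  for all $c$ and $r$, with equality when $r=1$. Let $\I_k(\ba)$ be the union over all $S$.
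  \label{def:ideal}
\end{definition}

The equalities at $r=1$ determine $S$ from $\bd$, and they show that the parts of $\bd$ sum to $\#S$ more than those of $\ba$. By Lemma~\ref{lem:criterion}, each $\I_k(\ba,S)$ is a lower order ideal, and $\I_k(\ba,\varnothing)=\{\bd\mid\bd\preceq\ba\}$.

\begin{theorem}
  For every weak composition $\ba$ and every $m\geq0$, we have
  \begin{equation}
    \key_{\ba}\cdot h_m(x_1,\ldots,x_k)=\sum_{\#S=m}\ \sum_{\bd\in\I_k(\ba,S)}\atom_{\bd}.
    \label{e:atom}
  \end{equation}
  \label{thm:atom}
\end{theorem}

\begin{example}
  Take $\ba=(1,0,1)$, $k=2$ and $m=1$. The set $\I_2(\ba,\{1\})$ contains only $(1,1,1)$, and $\I_2(\ba,\{2\})$ consists of the rearrangements of $(2,1,0)$ with $d_1\neq0$ and $d_3\neq2$. Thus
  \[ \key_{(1,0,1)}\cdot(x_1+x_2)=\atom_{(1,1,1)}+\atom_{(2,1,0)}+\atom_{(2,0,1)}+\atom_{(1,2,0)}. \]
  \label{ex:atom}
\end{example}

\subsection{Addable cells}
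\label{sec:expansions-addable}

The two definitions below are those of \cite[Sections~3.2 and 3.3]{AQ19}. Fix a column $c\geq1$.

\begin{definition}[\cite{AQ19}]
  The set $\Row^c_{\ba,k}$ of \emph{$k$-addable rows} consists of the $j\leq k$ with $a_j<c$ such that
  \begin{enumerate}
  \item either $a_j=c-1$, or $a_l=c-1$ for some $l>k$;
  \item no $i$ with $j<i\leq k$ has $a_j\leq a_i<c$.
  \end{enumerate}
  \label{def:row}
\end{definition}

\begin{definition}[\cite{AQ19}]
  Let $\varnothing\neq R\subseteq\Row^c_{\ba,k}$. Its \emph{chain} $p_0<\cdots<p_s$ lists the elements of $R$ and then continues, for as long as possible, from the current position $p$ to the first $p'>p$ with $a_p<a_{p'}<c$. Writing $t_{p,p'}$ for the exchange of the parts in positions $p$ and $p'$, set
  \[ \drop_{\ba}^{(c,R)}=t_{p_0,p_1}\cdots t_{p_{s-1},p_s}\cdot\ba, \qquad \ba^{c,R}=\drop_{\ba}^{(c,R)}+\be_{\min R}. \]
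  \label{def:drop}
\end{definition}

By Definition~\ref{def:row}, the parts of $\ba$ strictly decrease along $R$, the rest of the chain lies beyond $k$, and $a_{p_s}=c-1$. So $\ba^{c,R}$ is formed by carrying the value $c$ from position $1$ to position $n$ and trading the value in hand for the part found at each position of the chain. The value left over at the end is $c-1$.

\begin{remark}
  The wording of \cite[Definition~3.2.3]{AQ19} can allow more than one continuation of the chain. We have specified the greedy one, which gives the maximal composition and agrees with the examples there.
\end{remark}

\begin{example}
  For $\ba=(1,0,1)$ and $k=c=2$, the addable rows are $1$ and $2$. The subsets $\{1\}$, $\{2\}$, $\{1,2\}$ have chains $(1)$, $(2,3)$, $(1,2,3)$, and they give $\ba^{c,R}=(2,0,1)$, $(1,2,0)$, $(2,1,0)$, respectively.
  \label{ex:drop}
\end{example}

To compute the counts of $\ba^{c,R}$, define, for any position $j$ with $a_j<c$,
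\[ v_j(r)=\begin{cases} c & \text{if } r\leq j,\\ \max\{a_i\mid j\leq i<r,\ a_i<c\} & \text{if } r>j. \end{cases} \]

\begin{lemma}
  For $\varnothing\neq R\subseteq\Row^c_{\ba,k}$ and all $t,r$, we have
  \begin{equation}
    N_{t,r}(\ba^{c,R})=N_{t,r}(\ba)+\chi\Big(t\leq\min_{j\in R}v_j(r)\Big)-\chi(t<c).
    \label{e:counts}
  \end{equation}
  \label{lem:counts}
\end{lemma}

\begin{proof}
  The multiset of parts in positions $r,\ldots,n$ gains the value carried into position $r$ and loses a copy of $c-1$. We must check that the value carried into position $r$ is the stated minimum. For $r\leq\min R$, both are $c$. Otherwise the minimum is $v_j(r)$, where $j$ is the last element of $R$ before $r$. If $r\leq k+1$, both are $a_j$ by Definition~\ref{def:row}(2). If $r>k+1$, then $j=\max R$, and after $j$ the chain visits exactly the positions at which the running maximum $v_j$ increases.
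\end{proof}

\subsection{Signs}
\label{sec:expansions-signs}

The next lemma removes the leftmost column from $S$.

\begin{lemma}
  Let $c=\min S$ and $S'=S\setminus\{c\}$. For $\varnothing\neq R\subseteq\Row^c_{\ba,k}$, we have $\bigcap_{j\in R}\I_k(\ba^{c,\{j\}},S')=\I_k(\ba^{c,R},S')$. Moreover,
  \[ \I_k(\ba,S)=\bigcup_{j\in\Row^c_{\ba,k}}\I_k(\ba^{c,\{j\}},S'). \]
  \label{lem:cover}
\end{lemma}

\begin{proof}
  By Eq.~\eqref{e:counts}, each count of $\ba^{c,R}$ is the minimum of the corresponding counts of the $\ba^{c,\{j\}}$ for $j\in R$, and these all agree at $r=1$. This gives the intersection. The same equation shows $N_{t,r}(\ba^{c,\{j\}})\leq N_{t,r}(\ba)+\chi(t=c\text{ and }r\leq k)$, with equality at $r=1$, so the union is contained in $\I_k(\ba,S)$.

  Now take $\bd\in\I_k(\ba,S)$, and let $j$ be the largest index with $N_{c,j}(\bd)>N_{c,j}(\ba)$. It exists and is at most $k$ by Definition~\ref{def:ideal}, and its maximality gives $a_j<c$. We claim that
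  \begin{equation}
    N_{t,r}(\bd)\leq N_{t,r}(\ba)+\chi(t\leq v_j(r))-\chi(t<c) \qquad\text{for all $t\leq c$ and all $r$}.
    \label{e:claim}
  \end{equation}
  For $t=c$ this holds by the choice of $j$. For $t<c$ we have $t\notin S$, so it follows from Eq.~\eqref{e:ideal} unless $v_j(r)<t$. In that case $r>j$, and none of $a_j,\ldots,a_{r-1}$ lies in $[t,c)$. Hence
  \begin{multline*}
    N_{t,j}(\ba)-N_{t,r}(\ba)=N_{c,j}(\ba)-N_{c,r}(\ba)<N_{c,j}(\bd)-N_{c,r}(\bd)\\
    \leq N_{t,j}(\bd)-N_{t,r}(\bd)\leq N_{t,j}(\ba)-N_{t,r}(\bd),
  \end{multline*}
  so $N_{t,r}(\bd)<N_{t,r}(\ba)$, as claimed.

  Taking $t=c-1$ and $r=n+1$ in Eq.~\eqref{e:claim} shows that $c-1$ occurs among $a_j,\ldots,a_n$. Let $j'$ be the last position in $[j,k]$ that holds the largest of the parts $a_j,\ldots,a_k$ less than $c$. Then $j'\in\Row^c_{\ba,k}$, and $v_{j'}(r)\geq v_j(r)$ for all $r$, with equality for $r>j'$. So Eq.~\eqref{e:claim} gives $N_{t,r}(\bd)\leq N_{t,r}(\ba^{c,\{j'\}})$ for $t\leq c$, and equality holds at $r=1$. For $t>c$, the counts of $\ba^{c,\{j'\}}$ are those of $\ba$. Thus $\bd\in\I_k(\ba^{c,\{j'\}},S')$.
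\end{proof}

We can now deduce the main theorem of Assaf and Quijada.

\begin{theorem}[{\cite[Theorem~3.3.6]{AQ19}}]
  For every weak composition $\ba$, we have
  \begin{equation}
    \key_{\ba}\cdot(x_1+\cdots+x_k)=\sum_{c\geq1}\ \sum_{\varnothing\neq R\subseteq\Row^c_{\ba,k}}(-1)^{\#R-1}\,\key_{\drop_{\ba}^{(c,R)}+\be_{\min R}},
    \label{e:signed}
  \end{equation}
  and no two terms on the right have the same index.
  \label{thm:signed}
\end{theorem}

\begin{proof}
  Apply Lemma~\ref{lem:cover} with $S=\{c\}$. The atoms indexed by $\I_k(\bb,\varnothing)$ sum to $\key_{\bb}$, so by inclusion--exclusion those indexed by $\I_k(\ba,\{c\})$ sum to the inner sum of Eq.~\eqref{e:signed}. The formula is now Theorem~\ref{thm:atom} for $m=1$. From $\ba^{c,R}$ we recover $c$ as the column that has gained a cell, and $R$ as the set of positions up to $k$ at which it differs from $\ba$.
\end{proof}

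For instance, Examples~\ref{ex:atom} and \ref{ex:drop} give
\[ \key_{(1,0,1)}\cdot(x_1+x_2)=\key_{(1,1,1)}+\key_{(2,0,1)}+\key_{(1,2,0)}-\key_{(2,1,0)}. \]

\begin{remark}
  Let $U_c$ be the linear map sending $\key_{\ba}$ to the inner sum of Eq.~\eqref{e:signed}. Repeated use of Lemma~\ref{lem:cover} gives, for every $m$,
  \[ \key_{\ba}\cdot h_m(x_1,\ldots,x_k)=\sum_{c_1<\cdots<c_m}U_{c_m}\cdots U_{c_1}\key_{\ba}. \]
  Terms of this expansion can cancel when $m>1$.
\end{remark}

%
\section{Key induction}
%
\label{sec:induction}

We now prove Theorem~\ref{thm:atom}. Set $H_k=\prod_{i\leq k}(1-x_i)^{-1}=\sum_{m}h_m(x_1,\ldots,x_k)$. The theorem asserts the vanishing of
\[ E_k(\ba,\bd)=\langle H_k\key_{\ba},\bd\rangle-\chi(\bd\in\I_k(\ba)) \]
for all $\ba$ and $\bd$. We use induction on $n$ and, for fixed $n$, downward induction on $k$. In Section~\ref{sec:induction-sort}, we show that either $\ba$ or $\bd$ may be partly sorted. We then treat $k=n$ in Section~\ref{sec:induction-all} and $k<n$ in Section~\ref{sec:induction-fewer}.

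\subsection{Sorting}
\label{sec:induction-sort}

The following is a form of the lifting property of Bruhat order \cite[Proposition~2.2.7]{BB05}.

\begin{lemma}
  If $i\neq k$, then $\bd\in\I_k(\ba^+,S)$ if and only if $\bd^-\in\I_k(\ba,S)$.
  \label{lem:lifting}
\end{lemma}

\begin{proof}
  Reordering positions $i,i+1$ affects only the counts with $r=i+1$. It therefore suffices to show that, on each side, the inequality at $r=i+1$ follows from those at $r=i$ and $r=i+2$. Fix $c$, and let $\mu(\bb)$ be the average of $N_{c,i}(\bb)$ and $N_{c,i+2}(\bb)$. For any $\bb$,
  \[ N_{c,i+1}(\bb^-)=\lfloor\mu(\bb)\rfloor\leq N_{c,i+1}(\bb)\leq\lceil\mu(\bb)\rceil=N_{c,i+1}(\bb^+). \]
  Put $\varepsilon=\chi(c\in S\text{ and }i+1\leq k)$. Since $i\neq k$, the inequalities at $r=i$ and $r=i+2$ give $\mu(\bd)\leq\mu(\ba)+\varepsilon$. Rounding up yields $N_{c,i+1}(\bd)\leq N_{c,i+1}(\ba^+)+\varepsilon$, and rounding down yields $N_{c,i+1}(\bd^-)\leq N_{c,i+1}(\ba)+\varepsilon$.
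\end{proof}

With $k=n$ and $S=\varnothing$, the lemma says $\langle\pi_i\key_{\ba},\bd\rangle=\langle\key_{\ba},\bd^-\rangle$. Since the keys are a basis, for every $f$ and every $i<n$ we have
\begin{equation}
  \langle\pi_i f,\bd\rangle=\langle f,\bd^-\rangle.
  \label{e:adjoint}
\end{equation}
For $i\neq k$ we also have $H_k\key_{\ba^+}=\pi_i(H_k\key_{\ba})$, and so $E_k(\ba^+,\bd)=E_k(\ba,\bd^-)$. Consequently,
\[ E_k(\ba,\bd)=E_k(\ba^-,\bd^-)\ \text{ if } a_i<a_{i+1}, \qquad E_k(\ba,\bd)=E_k(\ba^+,\bd^+)\ \text{ if } d_i>d_{i+1}. \]
Call the sets of positions $\{1,\ldots,k\}$ and $\{k+1,\ldots,n\}$ the \emph{blocks}. Repeating these steps proves the following.

\begin{lemma}
  Without changing $E_k(\ba,\bd)$, we may rearrange $\ba$ and $\bd$ within the blocks so that $\ba$ is weakly decreasing on each block. Alternatively, we may do so to make $\bd$ weakly increasing on each block.
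  \label{lem:sort}
\end{lemma}

We need one more consequence of Definition~\ref{def:ideal}. Subtracting the inequality at $r=j+1$ from the equality at $r=1$ shows that, for each $c$, at least as many of $d_1,\ldots,d_j$ as of $a_1,\ldots,a_j$ are $\geq c$. In particular,
\begin{equation}
  \bd\in\I_k(\ba)\quad\Longrightarrow\quad d_j\geq\min(a_1,\ldots,a_j)\ \text{ for all } j.
  \label{e:prefix}
\end{equation}

\subsection{All variables}
\label{sec:induction-all}

\begin{proof}[Proof of Theorem~\ref{thm:atom} for $k=n$]
  By Lemma~\ref{lem:sort}, we may assume $\ba$ is weakly decreasing, so $\key_{\ba}=x^{\ba}$. In this case
  \begin{equation}
    \bd\in\I_n(\ba)\iff d_i\geq a_i\text{ for all $i$, and the intervals $(a_i,d_i]$ are disjoint}.
    \label{e:strip}
  \end{equation}
  Indeed, Eq.~\eqref{e:prefix} gives $d_i\geq a_i$, and then the equalities at $r=1$ say that no column lies in two of the intervals. The converse is immediate. This settles $n=1$.

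  For $n>1$, let $p=a_{n-1}$ and $G=H_{n-1}x^{\widehat{\ba}}$. The series $x_n^pG$ is $(1-x_{n-1})^{-1}$ times a series symmetric in $x_{n-1},x_n$. So Eq.~\eqref{e:operators} gives
  \[ H_nx^{\ba}=\sum_{q\geq a_n}x_n^qG=\sum_{q=a_n}^{p-1}x_n^qG+\pi_{n-1}(x_n^pG). \]
  By induction, $G$ is the sum of $\atom_{\bu}$ over $\bu\in\I_{n-1}(\widehat{\ba})$. All parts of such a $\bu$ are at least $p$, so $x_n^q\atom_{\bu}=\atom_{(\bu,q)}$ for $q\leq p$ by Lemma~\ref{lem:last}(1). By Eq.~\eqref{e:adjoint}, the coefficient $\langle H_nx^{\ba},\bd\rangle$ is therefore $1$ in the following two disjoint cases, and $0$ otherwise:
  \begin{enumerate}
  \item $a_n\leq d_n<p$ and $\widehat{\bd}\in\I_{n-1}(\widehat{\ba})$;
  \item $\min(d_{n-1},d_n)=p$ and $(d_1,\ldots,d_{n-2},\max(d_{n-1},d_n))\in\I_{n-1}(\widehat{\ba})$.
  \end{enumerate}
  Compare this with Eq.~\eqref{e:strip}, where the first $n-1$ intervals lie to the right of $p$. If $d_n<p$, the last interval meets none of them, and Eq.~\eqref{e:strip} becomes (1). If $d_n\geq p$, only the portion $(p,d_n]$ of the last interval matters. It is disjoint from $(p,d_{n-1}]$ exactly when one of the two is empty, and Eq.~\eqref{e:strip} becomes (2).
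\end{proof}

\subsection{Fewer variables}
\label{sec:induction-fewer}

\begin{proof}[Proof of Theorem~\ref{thm:atom} for $k<n$]
  Let $z=\max(a_{k+1},\ldots,a_n)$. We distinguish two cases, each of which is preserved by rearranging within blocks.

  \emph{Suppose $d_i\geq z$ for some $i>k$.} Sorting $\bd$ by Lemma~\ref{lem:sort}, we may assume $d_n\geq a_n$. The series $H_k\key_{\ba}$ is $x_n^{a_n}H_k\key_{\widehat{\ba}}$ plus terms of lower degree in $x_n$, so Lemma~\ref{lem:last}(2) gives
  \[ \langle H_k\key_{\ba},\bd\rangle=\chi(d_n=a_n)\,\langle H_k\key_{\widehat{\ba}},\widehat{\bd}\rangle. \]
  On the other hand, Eq.~\eqref{e:ideal} at $r=n$ requires $d_n\leq a_n$, and equal last parts cancel from every inequality. Thus $\bd\in\I_k(\ba)$ if and only if $d_n=a_n$ and $\widehat{\bd}\in\I_k(\widehat{\ba})$. Hence $E_k(\ba,\bd)=\chi(d_n=a_n)\,E_k(\widehat{\ba},\widehat{\bd})$, which is $0$ by induction on $n$.

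  \emph{Suppose $d_i<z$ for all $i>k$.} Sorting $\ba$ by Lemma~\ref{lem:sort}, we may assume it is weakly decreasing on each block, so that $a_{k+1}=z>d_{k+1}$. We show $E_k(\ba,\bd)=E_{k+1}(\ba,\bd)$, which is $0$ by induction on $k$. The conditions for $k$ and for $k+1$ in Eq.~\eqref{e:ideal} differ only at $r=k+1$. As $d_{k+1}<a_{k+1}$, both versions there follow from the inequalities at $r=k+2$. So $\bd\in\I_k(\ba)$ if and only if $\bd\in\I_{k+1}(\ba)$. Since $H_{k+1}-H_k=x_{k+1}H_{k+1}$, it remains to show that $\atom_{\bd}$ does not occur in $x_{k+1}H_{k+1}\key_{\ba}$.

  Let $j\leq k+1$ be the first position with $a_j\leq z$, and form $\bb$ by moving $z$ from position $k+1$ to position $j$:
  \[ \bb=(a_1,\ldots,a_{j-1},z,a_j,\ldots,a_k,a_{k+2},\ldots,a_n). \]
  Then $\key_{\ba}=\pi_k\cdots\pi_j\key_{\bb}$. The first $j$ parts of $\bb$ are its largest parts in decreasing order, and the same is true of $\bb+\be_j$. So these two keys are obtained from monomials by the same operators $\pi_i$, all with $i>j$, and hence $x_j\key_{\bb}=\key_{\bb+\be_j}$. Using Eq.~\eqref{e:operators} and the symmetry of $H_{k+1}$, we find
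  \[ x_{k+1}H_{k+1}\key_{\ba}=\pibar_k\cdots\pibar_j\big(H_{k+1}\key_{\bb+\be_j}\big). \]
  By the theorem for $k+1$ and Eq.~\eqref{e:prefix}, every atom $\atom_{\bu}$ in $H_{k+1}\key_{\bb+\be_j}$ has $u_j>z$. By Eq.~\eqref{e:adjoint}, $\langle\pibar_if,\bu\rangle=\langle f,\bu^-\rangle-\langle f,\bu\rangle$. This is nonzero only if $u_i<u_{i+1}$ and one of $\atom_{\bu},\atom_{\bu^-}$ occurs in $f$. So if all atoms in $f$ have $i$th part greater than $z$, then all atoms in $\pibar_if$ have $(i+1)$st part greater than $z$. Applying this for $i=j,\ldots,k$, every atom in $x_{k+1}H_{k+1}\key_{\ba}$ has $(k+1)$st part greater than $z$. Since $d_{k+1}<z$, the atom $\atom_{\bd}$ is not among them.
\end{proof}

%
\section{Key bijections}
%
\label{sec:bijections}

The proof of the signed formula is now complete. To recover the bijection theorems, we translate Theorem~\ref{thm:atom} into diagrams. In Section~\ref{sec:bijections-atoms}, we recall how Kohnert diagrams are divided among the atoms, and in Section~\ref{sec:bijections-strips}, we identify the target of the bijections.

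\subsection{Diagrams for atoms}
\label{sec:bijections-atoms}

The following lemma is due to Assaf and Searles \cite{AS18}, who construct $\thread(T)$ by threading; its connection with atoms is in \cite{Sea20}. For completeness we give a direct proof, using reverse Kohnert moves as they do.

\begin{lemma}[\cite{AS18}]
  To each diagram $T\in\bigcup_{\ba}\KD(\ba)$ one can assign a weak composition $\thread(T)$ such that $T\in\KD(\ba)$ if and only if $\thread(T)\preceq\ba$.
  \label{lem:thread}
\end{lemma}

\begin{proof}
  A \emph{path} for $(c,r)$ is a set of positions $(\gamma_1,1),\ldots,(\gamma_r,r)$ with $c\geq\gamma_1\geq\cdots\geq\gamma_r\geq1$. Let $M_{c,r}(T)$ be the least number of cells of $T$ on such a path. On a key diagram the vertical path in column $c$ is optimal, so $M_{c,r}(\kd_{\ba})=N_{c,1}(\ba)-N_{c,r+1}(\ba)$.

  Let a Kohnert move from $(t,j)$ to $(t,i)$ take $T$ to $T'$. We claim $M_{c,r}(T)\leq M_{c,r}(T')$, with equality if $t>1$ and $(t-1,i)\notin T$. A path meeting more cells of $T$ than of $T'$ contains $(t,j)$ but not $(t,i)$, so its run in column $t$ begins in a row $s$ with $i<s\leq j$. In rows $s,\ldots,j$ it meets $j-s$ cells of $T'$. Shifting this portion to column $t+1$ gives a path that meets at most $j-s$ cells of $T$ there, as $(t+1,j)\notin T$. This proves the inequality. Likewise, a path meeting more cells of $T'$ than of $T$ contains $(t,i)$, and its run in column $t$ ends in a row $s$ with $i\leq s<j$. In rows $i,\ldots,s$ it meets $s-i$ cells of $T$. If $t>1$ and $(t-1,i)\notin T$, shifting this portion to column $t-1$ gives a path that meets at most $s-i$ cells of $T'$ there. This proves the claim.

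  Now let $T\in\KD(\ba)$. If $T$ is not left justified, choose a highest cell outside column $1$ with an empty position immediately to its left, and raise it to the first empty position above it. The row it enters was left justified, so this reverses a Kohnert move, and by the claim no $M_{c,r}$ changes. Repeat this step. No cell ever rises above row $n$, because $M_{c,n}(T)\geq M_{c,n}(\kd_{\ba})$, which is the size of column $c$. So the process ends at a key diagram $\kd_{\thread(T)}$, which does not depend on $\ba$, and $T\in\KD(\thread(T))$. This key diagram has the same column sizes as $\kd_{\ba}$, and $M_{c,r}(\kd_{\thread(T)})=M_{c,r}(T)\geq M_{c,r}(\kd_{\ba})$. Thus $\thread(T)\preceq\ba$ by Lemma~\ref{lem:criterion}.

  Conversely, a left swap at $i<j$ is realized on key diagrams by letting the excess cells of row $j$ fall, one at a time from the right, until they reach row $i$. Each is last in its row wherever it stops on the way. So $\thread(T)\preceq\ba$ implies $T\in\KD(\thread(T))\subseteq\KD(\ba)$.
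\end{proof}

By Theorem~\ref{thm:kohnert} and Definition~\ref{def:atom}, it follows that $\atom_{\bd}=\sum_{\thread(T)=\bd}x^T$. Hence, for every finite lower order ideal $\I$,
\begin{equation}
  \sum_{\bd\in\I}\atom_{\bd}\ \text{ is the generating polynomial of }\ \bigcup_{\bd\in\I}\KD(\bd).
  \label{e:union}
\end{equation}

\subsection{Horizontal strips}
\label{sec:bijections-strips}

The target of the bijections is built by adding cells in distinct columns, with left swaps allowed between additions.

\begin{definition}[{\cite[Section~6.1]{AQ19}}]
  Let $\mathcal{D}^{(m)}(\ba,k)$ be the union of the sets $\KD(\bb^{(m)})$ over all sequences $\bb^{(0)},\ldots,\bb^{(m)}$ with
  \[ \bb^{(0)}\preceq\ba, \qquad \bb^{(i)}\preceq\bb^{(i-1)}+\be_{j_i}, \qquad 1\leq j_i\leq k, \]
  in which the columns $c_i=b^{(i-1)}_{j_i}+1$ of the $m$ added cells are distinct.
  \label{def:target}
\end{definition}

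\begin{theorem}[{\cite[Theorems~3.1.4 and 6.1.5]{AQ19}}]
  For all $\ba$ and $m$, there is a weight-preserving bijection
  \[ \KD(\ba)\times\KD(m\be_k)\stackrel{\sim}{\longrightarrow}\mathcal{D}^{(m)}(\ba,k). \]
  For $m=1$, the target is the union of $\KD(\bb+\be_j)$ over $\bb\preceq\ba$ and $j\leq k$.
  \label{thm:bijection}
\end{theorem}

\begin{proof}
  We claim the last terms of the sequences with $\{c_1,\ldots,c_m\}=S$ are exactly the elements of $\I_k(\ba,S)$. Adding the cell $(c_i,j_i)$ raises $N_{c_i,r}$ by one for $r\leq j_i$, while left swaps raise no count and fix those with $r=1$. So every last term lies in $\I_k(\ba,S)$.

  For the converse we use induction on $\#S$, the empty case being Lemma~\ref{lem:criterion}. Let $\bd\in\I_k(\ba,S)$ and $c=\min S$. By Lemma~\ref{lem:cover}, $\bd\in\I_k(\ba^{c,\{j\}},S\setminus\{c\})$ for some $j\in\Row^c_{\ba,k}$. By induction, $\bd$ ends a sequence with columns $S\setminus\{c\}$ whose first term is $\preceq\drop_{\ba}^{(c,\{j\})}+\be_j$. The composition $\drop_{\ba}^{(c,\{j\})}$ has $j$th part $c-1$, and it is $\preceq\ba$ because each transposition defining it is a left swap. Placing it at the front of the sequence proves the claim.

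  By Eq.~\eqref{e:union} and Theorem~\ref{thm:atom}, the generating polynomial of $\mathcal{D}^{(m)}(\ba,k)$ is therefore $\key_{\ba}\cdot\key_{m\be_k}$. So the two sides have equally many elements of each weight. The description for $m=1$ holds because $\bd\preceq\bb+\be_j$ implies $\KD(\bd)\subseteq\KD(\bb+\be_j)$.
\end{proof}

\end{document}
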